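\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\def\Lm{\Lambda}
\def\ovl{\overline}
\def\ii{\mathbf{i}}
\def\cM{\mathcal{M}}
\def\ep{\epsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A differential equation for Berenstein-Kazhdan decoration functions
and the algorithm for minuscule representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a simply connected simple complex algebraic group and $\ii$ a reduced word of the
longest element $w_0$ of its Weyl group. The tropicalizations of the Laurent polynomials
$\Delta_{w_0\Lm_i,s_i\Lm_i}\circ\theta^-_{\ii}$ cut out the crystal $B(\infty)$ in
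$\mathbb{Z}^{l(w_0)}$. Kanakubo, Koshevoy and Nakashima proved that, when $V(\Lm_i)$ is
minuscule, a local rule generates all monomials of this polynomial from a single variable.
We give a short proof of their theorem which uses no $\ii$-trails. The polynomial satisfies
first order linear differential equations, and the local rule is obtained by reading off one
coefficient of these equations. The same step identifies the last monomial and shows that all
coefficients are $1$. The proof applies whenever all exponents lie in $\{-1,0,1\}$,
whether or not $V(\Lm_i)$ is minuscule.
\end{abstract}

\section{Introduction}

Berenstein and Kazhdan \cite{BK0,BK} showed that crystal bases can be recovered by
tropicalization from geometric crystals carrying a function called a decoration.
For the crystal $B(\infty)$, the relevant variety is $B^-_{w_0}=B^-\cap U\ovl{w_0}U$ and the
relevant function is the half decoration
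$\Phi^h_{BK}=\sum_{i\in I}\Delta_{w_0\Lm_i,s_i\Lm_i}$ of Kanakubo and Nakashima \cite{KN}.
A reduced word $\ii=(i_1,\cdots,i_N)$ of $w_0$ provides a chart
$\theta^-_{\ii}:(\mathbb{C}^{\times})^N\to B^-_{w_0}$, in which each summand
\[
F=\Delta_{w_0\Lm_i,s_i\Lm_i}\circ\theta^-_{\ii}(t_1,\cdots,t_N)
\]
is a Laurent polynomial. Its monomials give linear inequalities, and these inequalities, taken for
all $i\in I$, realize in $\mathbb{Z}^N$ the crystal $B(\infty)$ of the Langlands dual Lie algebra.
One therefore wants to list the monomials.

In type ${\rm A}_n$, the inequalities were described by paths in wiring diagrams \cite{GP}.
In general the monomials are indexed by the $\ii$-trails of Berenstein and Zelevinsky \cite{BZ}.
Joseph \cite{J1} proposed to build all trails from one of them by adjoining faces, and remarked in
\cite[1.7]{J1}, omitting the computation, that his inductive procedure succeeds for minuscule
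modules (see also \cite{J2}, which we have not consulted).
Kanakubo, Koshevoy and Nakashima \cite[Theorem 5.1]{KKN1} proved that for minuscule $V(\Lm_i)$
the monomials of $F$ are generated by an algorithm which looks only at exponents.
Their proof starts from the trail expansion of \cite{BZ} and from separate constructions of the
first and the last monomial. It then passes between trails and exponents through
ten auxiliary statements \cite[5.5--5.14]{KKN1}. The more general algorithm of \cite{KKN2}
is also established by means of trails.

In this paper we prove \cite[Theorem 5.1]{KKN1} directly on the polynomial $F$, without any
model for its monomials. Put $K_l=t_l\prod_{m>l}t_m^{a_{i_m,i_l}}$. An identity between
$2\times2$ matrices gives
\begin{equation}\label{pde}
\sum_{l:\ i_l=p}\frac{t_l}{K_l}\frac{\partial F}{\partial t_l}=\delta_{p,i}\qquad(p\in I).
\end{equation}
For instance, in type ${\rm A}_2$ with $\ii=(1,2,1)$ and $i=2$, one has $F=t_1+t_2/t_3$,
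and the equation for $p=1$ is
\[
\frac{t_2}{t_1t_3^2}\cdot t_1-\frac{1}{t_3}\cdot\frac{t_2}{t_3}=0.
\]
The contribution of $t_1$ has to be cancelled, and it is cancelled by that of $t_2/t_3$, the next
monomial in the algorithm. In the minuscule case every step of the algorithm arises in this way,
because all other candidates for the cancellation have an exponent outside $\{-1,0,1\}$.
This is Lemma \ref{key}. Together with the homogeneity of $F$, it yields the theorem,
including the first and the last monomial and the statement on coefficients
\cite[Proposition 5.2]{KKN1}. We need neither the trail expansion nor the positivity of $F$,
and the proof uses no result of \cite{KN,KKN1,KKN2}.

The ingredients have the following origins. Equation (\ref{pde}) is an infinitesimal form,
for one summand, of the identity defining a half decoration \cite{BK,KN}, and we prove it
from scratch. Up to conventions, the monomials $K_l$ are multiplicative versions of the linear forms
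$\sigma_l$ of \cite{NZ}. The one-step weight relation in the proof of Proposition \ref{exp-prop}
appears, for trails, in \cite[2.3]{J1}. The idea of generating the monomials of a Laurent polynomial
from derivations which annihilate it is familiar from screening operators and the algorithm of
Frenkel and Mukhin for $q$-characters \cite{FM}. Zeitlin \cite{Z} obtains those
operators by a related first order computation in $SL_2$. What we add is the observation that
(\ref{pde}) and the bound on exponents force the rule of \cite{KKN1}.

Section 2 fixes notation. Section 3 proves the homogeneity of $F$, the bound on its exponents
and (\ref{pde}). Section 4 states and proves the main theorem, and Section 5 records what the
argument gives in non-minuscule cases.

\section{Generalized minors}

\subsection{Notation}

Throughout, $G$ is a connected, simply connected simple algebraic group over $\mathbb{C}$ with
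opposite Borel subgroups $B$, $B^-$ and Weyl group $W$, and $U$ is the unipotent radical of $B$.
For $p$ in the index set $I$, we write $e_p,f_p,h_p$ for the Chevalley generators of
$\mathfrak{g}={\rm Lie}(G)$, and $\alpha_p$, $\Lm_p$, $s_p$ for the simple root, fundamental weight
and simple reflection. The Cartan matrix is $a_{p,q}=\langle h_p,\alpha_q\rangle$, and
$[l,m]=\{l,l+1,\cdots,m\}$.

We fix $i\in I$ and a reduced word $\ii=(i_1,\cdots,i_N)$ of the longest element $w_0\in W$.
As is well known \cite{Bo}, the sequence
\[
\beta_l:=s_{i_N}s_{i_{N-1}}\cdots s_{i_{l+1}}\alpha_{i_l}\qquad(l\in[1,N])
\]
lists the positive roots, each exactly once. Let $k$ be the index with $\beta_k=\alpha_i$, and let
$J$ be the largest index with $i_J=i$. For $j\in[1,N]$, let $j^+$ and $j^-$ be the next and the
previous position of the letter $i_j$ in $\ii$. If there is no such position, we set $j^+=N+1$
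and $j^-=0$, respectively. Define
\begin{equation}\label{KA}
K_j:=t_j\prod_{l>j}t_l^{a_{i_l,i_j}},\qquad
A_j:=\frac{K_j}{K_{j^+}}=t_jt_{j^+}\prod_{j<l<j^+}t_l^{a_{i_l,i_j}},
\end{equation}
the latter only when $j^+\leq N$. We write $d_l(M)$ for the exponent of $t_l$ in a Laurent monomial
$M$. Since $a_{p,p}=2$, we have, with $\sgn(0)=0$,
\begin{equation}\label{Kexp}
d_m(K_l)=1+\sgn(m-l)\qquad\text{whenever }i_m=i_l.
\end{equation}

\subsection{The map $\theta^-_{\ii}$}

Let $\phi_p:SL_2(\mathbb{C})\to G$ be the homomorphism attached to $e_p,f_p,h_p$. We put
$t^{h_p}:=\phi_p({\rm diag}(t,t^{-1}))$ and
\[
x_{-p}(t):=\exp(tf_p)\,t^{-h_p}=\phi_p\begin{pmatrix}t^{-1}&0\\1&t\end{pmatrix},\qquad
\ovl{s_p}:=\phi_p\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
For $w\in W$, the representative $\ovl{w}$ is the product of the $\ovl{s_p}$ along any reduced word
of $w$. Set
\[
\theta^-_{\ii}(t_1,\cdots,t_N):=g_1\cdots g_N,\qquad g_l:=x_{-i_l}(t_l).
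\]
The only property of this map which we need is
\begin{equation}\label{cell}
g_1\cdots g_N\in U\ovl{w_0}U
\end{equation}
(see \cite{BZ}). It follows from $x_{-p}(t)=\exp(t^{-1}e_p)\,\ovl{s_p}\,\exp(te_p)$ and the
standard rule $U\ovl{w}U\ovl{w'}U=U\ovl{ww'}U$ for $l(ww')=l(w)+l(w')$.

\subsection{Minors as matrix coefficients}

Let $V(\Lm_i)$ be the irreducible module of highest weight $\Lm_i$, with highest weight vector $u$.
Let $\xi$ be the linear form on $V(\Lm_i)$ which satisfies $\xi(\ovl{w_0}u)=1$ and vanishes on all
weight spaces except the lowest one. The generalized minor \cite{FZ} to be studied is
$\Delta_{w_0\Lm_i,s_i\Lm_i}(g)=\xi(g\,\ovl{s_i}u)$, so that
\[
F:=\Delta_{w_0\Lm_i,s_i\Lm_i}\circ\theta^-_{\ii}(t_1,\cdots,t_N)=\xi(g_1\cdots g_N\,\ovl{s_i}u).
\]
For $p\in I$, we have
\begin{equation}\label{ends}
\xi\circ e_p=0,\qquad e_p\,\ovl{s_i}u=\delta_{p,i}\,u,\qquad \xi(g_1\cdots g_Nu)=1.
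\end{equation}
The first equality holds because $w_0\Lm_i$ is the lowest weight, and the second because
$\ovl{s_i}u=f_iu$. The third follows from (\ref{cell}), as $\xi$ and $u$ are $U$-invariant.

\section{Properties of $\Delta_{w_0\Lm_i,s_i\Lm_i}$}

Let $c(M)$ denote the coefficient in $F$ of a Laurent monomial $M$, and let
$\cM:=\{M\mid c(M)\neq0\}$. That $F$ is a Laurent polynomial is seen from (\ref{act}) below.

\begin{prop}\label{exp-prop}
Let $M\in\cM$.
\begin{enumerate}
\item[(1)] We have $\sum_{l}d_l(M)\beta_l=\alpha_i$. In particular, $M$ has a positive exponent,
and it has a negative exponent unless $M=t_k$.
\item[(2)] If $V(\Lm_i)$ is minuscule, then $d_l(M)\in\{-1,0,1\}$ for all $l\in[1,N]$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For a vector $v$ of weight $\mu$,
\begin{equation}\label{act}
x_{-p}(t)v=\sum_{m\geq0}t^{m-\langle h_p,\mu\rangle}\frac{f_p^mv}{m!},
\end{equation}
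so the coefficient of $t^d$ has weight
$\mu-(d+\langle h_p,\mu\rangle)\alpha_p=s_p(\mu+d\alpha_p)$. By descending induction on $l$, the
coefficient of $t_l^{d_l}\cdots t_N^{d_N}$ in $g_l\cdots g_N\,\ovl{s_i}u$ has weight
\[
s_{i_l}\cdots s_{i_N}(\Lm_i-\alpha_i+d_l\beta_l+\cdots+d_N\beta_N).
\]
For $l=1$, the form $\xi$ kills this coefficient unless its weight is $w_0\Lm_i$. This proves the
equality. The other assertions follow by comparing heights, since the $\beta_l$ are distinct
positive roots and $\alpha_i=\beta_k$ has height $1$.

(2) On a minuscule module the eigenvalues of $h_p$ lie in $\{-1,0,1\}$ \cite{Bo}. Under $\phi_p$,
the module is thus a sum of trivial and two-dimensional irreducible representations of
$SL_2(\mathbb{C})$. Hence the matrix entries of $g_l$ are linear combinations of $t_l^{-1},1,t_l$,
and the other factors do not involve $t_l$.
\end{proof}

\begin{prop}\label{pde-prop}
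The polynomial $F$ satisfies {\rm(\ref{pde})} for every $p\in I$.
\end{prop}

\begin{proof}
For $q\in I$, we have the following identity of operators on $V(\Lm_i)$:
\begin{equation}\label{comm}
x_{-q}(t)\,e_p-t^{-a_{q,p}}\,e_p\,x_{-q}(t)=\delta_{p,q}\,\frac{d}{dt}x_{-q}(t).
\end{equation}
For $q\neq p$, it follows from $[e_p,f_q]=0$ and $t^{-h_q}e_pt^{h_q}=t^{-a_{q,p}}e_p$. For $q=p$,
right multiplication by $x_{-p}(t)^{-1}$ turns it into an identity in $\mathfrak{sl}_2$. So it may be
checked on $2\times2$ matrices, where (\ref{comm}) reads
\[
\begin{pmatrix}0&t^{-1}\\0&1\end{pmatrix}-t^{-2}\begin{pmatrix}1&t\\0&0\end{pmatrix}
=\begin{pmatrix}-t^{-2}&0\\0&1\end{pmatrix}.
\]
Now move $e_p$ through the product $g_1\cdots g_N$. That is, for $l\in[0,N]$, put
\[
E_l:=\Bigl(\prod_{m>l}t_m^{-a_{i_m,p}}\Bigr)\,\xi(g_1\cdots g_l\,e_p\,g_{l+1}\cdots g_N\,\ovl{s_i}u).
\]
Then $E_l-E_{l-1}=\delta_{p,i_l}\frac{t_l}{K_l}\frac{\partial F}{\partial t_l}$ by (\ref{comm}),
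while $E_0=0$ and $E_N=\delta_{p,i}$ by (\ref{ends}). Summing over $l\in[1,N]$ gives (\ref{pde}).
\end{proof}

\section{The algorithm for minuscule representations $V(\Lm_i)$}\label{minus}

In this section $V(\Lm_i)$ is minuscule, that is, its weights form a single $W$-orbit.

\subsection{Main theorem}

For a Laurent monomial $M$ and $j\in[1,N]$, we call $M\to MA_j^{-1}$ a {\it move} if
\[
j^+\leq N,\qquad d_j(M)>0,\qquad d_{j^+}(M)\leq0.
\]

\begin{thm}[{\cite[Theorem 5.1 and Proposition 5.2]{KKN1}}]\label{main}
Construct directed graphs, whose vertices are Laurent monomials, as follows.
\begin{enumerate}
\item[(1)] The graph $DG_0$ consists of the single vertex $t_k$.
\item[(2)] The graph $DG_{r+1}$ is obtained from $DG_r$ by adding, for every sink $M$ of $DG_r$
and every move $M\to MA_j^{-1}$, this arrow and its target. Equal monomials give the same vertex.
\item[(3)] When $K_J=t_Jt_{J+1}^{a_{i_{J+1},i}}\cdots t_N^{a_{i_N,i}}$ is the only sink of $DG_r$,
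stop and set $DG:=DG_r$.
\end{enumerate}
The algorithm stops, and the vertices of $DG$ are exactly the monomials of
$\Delta_{w_0\Lm_i,s_i\Lm_i}\circ\theta^-_{\ii}(t_1,\cdots,t_N)$. Each of them has coefficient $1$.
\end{thm}

\begin{ex}
We illustrate (\ref{pde}) on an example from \cite[Section 1]{KKN1}. In type ${\rm A}_3$ with
$\ii=(1,2,3,2,1,2)$ and $i=3$, the graph $DG$, with each move labelled by its index $j$, is
\[
t_1\overset{1}{\longrightarrow}\frac{t_2t_4}{t_5}\overset{4}{\longrightarrow}\frac{t_2}{t_6}
\overset{2}{\longrightarrow}\frac{t_3}{t_4t_6}.
\]
For $p=2$, the terms $l=2,4,6$ of (\ref{pde}) are
\[
\Bigl(\frac{t_3}{t_4t_6^2}+\frac{t_3t_5}{t_4^2t_6^3}\Bigr)
+\Bigl(\frac{t_2}{t_6^2}-\frac{t_3t_5}{t_4^2t_6^3}\Bigr)
+\Bigl(-\frac{t_2}{t_6^2}-\frac{t_3}{t_4t_6^2}\Bigr)=0.
\]
The two cancellations between adjacent brackets correspond to the moves labelled $2$ and $4$.
The first summand comes from $t_2t_4/t_5$, in which $t_2$ and $t_{2^+}=t_4$ both have positive
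exponents. It is cancelled further away, and gives no move.
\end{ex}

\subsection{Proof of Theorem \ref{main}}

The following lemma treats moves in both directions at once.

\begin{lem}\label{key}
Let $M\in\cM$ and $j\in[1,N]$ with $\ep:=d_j(M)\neq0$. Put $j':=j^+$ if $\ep=1$, and $j':=j^-$ if
$\ep=-1$.
\begin{enumerate}
\item[(1)] If $j'\notin[1,N]$, then $\ep=1$, $M=K_J$ and $c(M)=1$.
\item[(2)] If $j'\in[1,N]$ and $d_{j'}(M)\neq\ep$, then $M':=MK_{j'}/K_j$ satisfies
\[
c(M')=c(M),\qquad d_j(M')=0,\qquad d_{j'}(M')=-\ep.
\]
\end{enumerate}
\end{lem}

\begin{proof}
We compute exponents by (\ref{Kexp}), and use throughout that the exponents of members of $\cM$
lie in $\{-1,0,1\}$. For $l$ with $i_l=i_j$, put $M_l:=MK_l/K_j$. The coefficient of $M/K_j$ in
(\ref{pde}) for $p=i_j$ gives
\begin{equation}\label{coef}
\sum_{l:\ i_l=i_j}d_l(M_l)\,c(M_l)=
\begin{cases}1&\text{if }i_j=i\text{ and }M=K_j,\\0&\text{otherwise.}\end{cases}
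\end{equation}
If the right-hand side is $1$, then $\ep=d_j(K_j)=1$ and $j^+=N+1$, since otherwise
$d_{j^+}(M)=2$. In that case $j'=N+1$ and $j=J$.
On the left-hand side, the term $l=j$ is $\ep c(M)\neq0$. The terms with $\sgn(l-j)=-\ep$ vanish,
because $d_j(M_l)=2\ep$.

(1) No other term remains, so the right-hand side is nonzero and the assertions follow.

(2) Now the right-hand side is $0$, and $d_{j'}(M)\in\{0,-\ep\}$. The terms with
$\sgn(l-j')=\ep$ vanish as well, because $d_{j'}(M_l)=d_{j'}(M)-2\ep\in\{-2\ep,-3\ep\}$.
Only $l=j$ and $l=j'$ are left:
\[
\ep\,c(M)+d_{j'}(M')\,c(M')=0.
\]
Hence $M'\in\cM$, and $d_{j'}(M')=d_{j'}(M)-\ep\in\{-\ep,-2\ep\}$ must equal $-\ep$. Thus
$c(M')=c(M)$. Finally, $d_j(M')=\ep+\sgn(j-j')=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{key} (2) with $\ep=1$, a move starting in $\cM$ ends in $\cM$ and preserves the
coefficient. Let $\Gamma$ be the finite graph with vertex set $\cM$ and these moves as arrows.
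It is nonempty by (\ref{pde}) for $p=i$. It has no directed cycle, as a move lowers
$(d_1,\cdots,d_N)$ lexicographically. Let $M\in\cM$. Proposition \ref{exp-prop} (1) allows the
following choices of $j$.
\begin{itemize}
\item If $M\neq t_k$, take the smallest $j$ with $d_j(M)=-1$. Then $j^-\geq1$ by
Lemma \ref{key} (1), and $d_{j^-}(M)\neq-1$. By Lemma \ref{key} (2), $MA_{j^-}\to M$ is an arrow
of $\Gamma$.
\item If $M\neq K_J$, take the largest $j$ with $d_j(M)=1$. Then $j^+\leq N$ by
Lemma \ref{key} (1), and $d_{j^+}(M)\leq0$. So $M\to MA_j^{-1}$ is an arrow of $\Gamma$.
\end{itemize}
Therefore $t_k$ is the unique source of $\Gamma$, $K_J$ is its unique sink, and every vertex lies on a
directed path from $t_k$ to $K_J$. In particular, all coefficients equal $c(K_J)$, which is $1$ by
Lemma \ref{key} (1) with $j=J$.

The algorithm is a breadth-first search of $\Gamma$. Indeed, by induction on $r$, the graph $DG_r$
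consists of the vertices at directed distance at most $r$ from $t_k$ and of all arrows leaving the
vertices at distance less than $r$. For large $r$ we get $DG_r=\Gamma$, so the algorithm stops.
When it stops at $DG_r$, no vertex other than $K_J$ is at distance $r$. No arrow of $\Gamma$ leaves
$K_J$, so $DG_r=\Gamma$.
\end{proof}

\section{Non-minuscule cases}

Propositions \ref{exp-prop} (1) and \ref{pde-prop} hold for every $i\in I$, and Section \ref{minus}
uses the minuscule hypothesis only through the conclusion of Proposition \ref{exp-prop} (2).
We have therefore proved the following.

\begin{thm}\label{general}
Let $G$, $i$ and $\ii$ be arbitrary. If all exponents in
$\Delta_{w_0\Lm_i,s_i\Lm_i}\circ\theta^-_{\ii}(t_1,\cdots,t_N)$ lie in $\{-1,0,1\}$, then all
conclusions of Theorem \ref{main} hold.
\end{thm}

Koshevoy and Schumann \cite{KS} call a Laurent polynomial with such exponents
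{\it multiplicity-free}, and study this condition in connection with the facets of string cones.
Relation (\ref{coef}) remains true without it, but no longer forces the coefficients to be equal.

\begin{ex}
Take type ${\rm G}_2$ with $a_{2,1}=-3$, $\ii=(2,1,2,1,2,1)$ and $i=2$. According to
\cite[Section 6.1]{KKN1},
\[
F=t_1+\frac{t_2}{t_3}+\frac{t_3^2}{t_4}+2\frac{t_3}{t_5}+\frac{t_4}{t_5^2}+\frac{t_5}{t_6}.
\]
For $M=t_3^2/t_4$ and $j=3$, relation (\ref{coef}) reads $2\,c(t_3^2/t_4)-c(t_3/t_5)=0$. Thus the
coefficient $2$ comes from the exponent $2$ in the preceding monomial.
\end{ex}

\end{document}
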